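\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{observation}{Observation}

\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\dd}{\mathrm{d}}

\title{Rotation Vectors Beyond Non-Positive Curvature\footnote{MSC 37E45 37A30 53C22}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lessa's existence theorem for rotation vectors is extended from manifolds of non-positive curvature to all complete manifolds with bounded asymptote (in particular to those without focal points), and to all complete manifolds with curvature bounded from below and quasi-convex universal covering. The integrability hypothesis is replaced by a growth condition which is both necessary and sufficient. It is then shown that the theorem does not extend to manifolds without conjugate points: it fails on a closed three-manifold, for metrics arbitrarily close to one of non-positive curvature.
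\end{abstract}

\tableofcontents

\section{Introduction}

A point of the torus has a rotation vector, for a homeomorphism isotopic to the identity, when its lifted orbit follows a straight line up to a sublinear error. By replacing straight lines with geodesics, Lessa \cite{Lessa} obtained a definition which makes sense on every Riemannian manifold. He proved that almost every point has a unique rotation vector under two hypotheses: the curvature is non-positive, and the displacement of the lift is integrable. On closed hyperbolic surfaces the geodesics obtained in this way have since been used to describe the shape of rotation sets \cite{GGL}.

Lessa's theorem belongs to a family of geometric versions of the multiplicative ergodic theorem. Karlsson and Margulis \cite{KM} proved that orbits of integrable cocycles follow geodesics in spaces which are uniformly convex and non-positively curved in the sense of Busemann. Leu\c{s}tean and Nicolae \cite{LN} weakened the first of these conditions but kept the second, which for a Riemannian manifold forces the curvature to be non-positive. Other results assume Gromov hyperbolicity \cite{Kaimanovich}, or convergence to a boundary with a visibility property \cite{Tiozzo}. In an arbitrary metric space orbits are still directed by a horofunction \cite{KL,GK}, but this does not by itself produce a geodesic.

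One is led to ask for which manifolds rotation vectors exist. The obvious candidates are the manifolds without conjugate points, since on their universal coverings, just as in non-positive curvature, any two points are joined by exactly one geodesic. Among these there is the classical chain of inclusions
\[\text{non-positive curvature} \subset \text{no focal points} \subset \text{bounded asymptote},\]
the first of which is strict \cite{Gulliver}.

In this work we prove that rotation vectors exist and are unique on every complete manifold with bounded asymptote. We also prove existence, allowing conjugate points, when the curvature is bounded from below and minimizing geodesics of the universal covering with nearby endpoints stay close to each other. In both cases no integrability is needed: almost every orbit which escapes at most linearly has a rotation vector, and no other orbit can have one. This is our main theorem, which is stated in section \ref{statement} and proved in sections \ref{jacobi} to \ref{proof}.

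In sections \ref{invariant} and \ref{examples} we show that the corresponding statement for manifolds without conjugate points is false. We construct a volume preserving diffeomorphism of a closed three-manifold without conjugate points for which an open set of points has no rotation vector. A second example, which is complete but not compact, has an isometry whose lifted orbits follow no geodesic at all.

The plan of combining a subadditive ergodic theorem with a statement about thin triangles comes from \cite{KM}, and is also followed in \cite{Duchin,Lessa}. Our ergodic tool is a theorem of Gou\"ezel and Karlsson \cite{GK}. We apply it to a first return map, as is customary for homological rotation vectors on open surfaces (see e.g. \cite{Wang}). What is new in the proof is the geometric part: Lemma \ref{thin}, which uses no upper curvature bound, and the linear growth estimate of Lemma \ref{growth}.

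The closest predecessor of our examples is the recent construction \cite{OpenAI} of a closed three-manifold without conjugate points which carries no metric of non-positive curvature. Two ideas that we use appear there: inserting a toral neck whose inverse metric is concave, and adding up the index form over the passages of a geodesic through the neck. Our neck is a different one, and we estimate each passage by projecting onto a surface.

\section{Statement of the Main Theorem}
\label{statement}

All Riemannian manifolds will be smooth, connected and, unless they have boundary, complete. We write $\pi:\Mt \to M$ for the universal Riemannian covering of $M$, and $d$ for the distance on $\Mt$. Geodesics have constant speed, possibly zero.

Let $f:M \to M$ be a homeomorphism. As in \cite{Lessa}, a lift $F:\Mt \to \Mt$ of $f$ is called admissible if it commutes with the covering transformations. Such a lift exists whenever $f$ is isotopic to the identity. The continuous functions
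\[a_n(x) = d(\tilde{x},F^n\tilde{x})\]
do not depend on the lift $\tilde{x}$ of $x \in M$, and satisfy $a_{n+m}(x) \le a_n(x) + a_m(f^nx)$.

\begin{definition}[Rotation Vector \cite{Lessa}]
A vector $v \in T_xM$ is a rotation vector of $x$ if, for every lift $\tilde{v} \in T_{\tilde{x}}\Mt$ of $v$, one has
\[d(\exp(n\tilde{v}),F^n\tilde{x}) = o(n)\text{ when }n \to +\infty.\]
We call it minimizing if the geodesic $t \mapsto \exp(t\tilde{v})$ minimizes length on every interval $[0,T]$.
\end{definition}

Since $F$ is admissible it is enough to verify this for one lift.

Suppose that $M$ has no conjugate points and let $\gamma$ be a unit speed geodesic. In a parallel orthonormal frame the normal Jacobi fields along $\gamma$ are the solutions of $J'' + RJ = 0$, where $R(t)$ is a symmetric matrix. For $T > 0$ let $S_T$ be the matrix solution with $S_T(0) = I$ and $S_T(T) = 0$. When $T \to +\infty$ it converges to an everywhere invertible solution $S$, called the stable Jacobi tensor of $\gamma$ (see \cite{Eschenburg}).

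\begin{definition}[Bounded Asymptote \cite{Eschenburg}]
A manifold has bounded asymptote if it has no conjugate points and there is a constant $B$ such that $\|S(t)\| \le B$ for all unit speed geodesics and all $t \ge 0$.
\end{definition}

Manifolds without focal points, and in particular those of non-positive curvature, have this property with $B = 1$ \cite[Section 5]{Eschenburg}.

\begin{definition}[Quasi-Convexity, see {\cite[Definition 2.8]{PR}}]
The manifold $\Mt$ is quasi-convex if there are constants $Q,C \ge 0$ such that any two minimizing geodesics $\alpha,\beta:[0,1] \to \Mt$ are at Hausdorff distance at most
\[Q\max\{d(\alpha(0),\beta(0)),d(\alpha(1),\beta(1))\} + C.\]
\end{definition}

\begin{theorem}[Main Theorem]
\label{main}
Let $M$ be a complete Riemannian manifold satisfying one of the following conditions:
\begin{enumerate}
\item[(a)] $M$ has bounded asymptote.
\item[(b)] $\Mt$ is quasi-convex and its sectional curvature is bounded from below.
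\end{enumerate}
Let $F$ be an admissible lift of a homeomorphism $f:M \to M$ and let $\mu$ be any $f$-invariant Borel probability measure. Then $\mu$-almost every point $x$ with
\begin{equation}
\label{linear}
\limsup_{n \to +\infty}\frac{a_n(x)}{n} < +\infty
\end{equation}
has a minimizing rotation vector, and no point where \eqref{linear} fails has a rotation vector. In case (a) every point has at most one rotation vector.
\end{theorem}

If $a_1$ is integrable then \eqref{linear} holds almost everywhere by Kingman's theorem. Hence case (a), which involves no curvature bound of any kind, contains the main theorem of \cite{Lessa}. Uniqueness cannot be asserted in case (b), as the round sphere shows.

On a closed manifold both \eqref{linear} and the curvature bound are automatic, so that quasi-convexity is the only hypothesis left. It holds if there are no focal points, and for every metric if the fundamental group is hyperbolic (see \cite[Section 2.3]{PR}). It also holds for every metric on a closed surface, because of the theorems of Morse \cite{Morse} and Hedlund \cite{Hedlund} that minimizing segments stay uniformly close to those of a constant curvature metric. The dimension in the next theorem is therefore the lowest possible.

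\begin{theorem}
\label{closed}
In each dimension $\ge 3$ there is a closed manifold $M$ with the following objects:
\begin{itemize}
\item a smooth family of metrics $g_\epsilon$, $0 \le \epsilon \le \epsilon_0$, without conjugate points, such that $g_0$ has non-positive curvature;
\item a diffeomorphism $f$ which is isotopic to the identity and preserves the volume of each $g_\epsilon$, and an admissible lift $F$ of $f$;
\item a non-empty open $f$-invariant set, none of whose points has a rotation vector for $g_\epsilon$ when $\epsilon > 0$.
\end{itemize}
\end{theorem}

Together with Theorem \ref{main} this implies that the universal covering of a closed manifold without conjugate points need not be quasi-convex.

The geodesic given by a rotation vector must start at $\tilde{x}$. On non-compact manifolds, dropping this requirement does not save the existence theorem.

\begin{theorem}
\label{open}
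There is a complete metric without conjugate points on $M = T^2 \times \R^2$, invariant under the translations of $T^2$, and an admissible lift $F$ of one of these translations, with the following property: there is no point $\tilde{x} \in \Mt$ and no geodesic $\alpha:[0,+\infty) \to \Mt$ such that $d(\alpha(n),F^n\tilde{x}) = o(n)$.
\end{theorem}

We do not know whether the conclusion of Theorem \ref{open} can hold, on a set of positive invariant measure, for a homeomorphism of a closed manifold without conjugate points.

\section{Growth of Jacobi Fields}
\label{jacobi}

This section contains everything we need to know about manifolds with bounded asymptote. Assuming also a lower curvature bound, initially vanishing Jacobi fields on these manifolds are known to grow at least like $\sqrt{t}$ (see \cite[Proposition 6]{Eschenburg} and \cite{EO}). Uniqueness of rotation vectors requires linear growth, which we have not found in the literature.

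Let $A$ be either $S$ on $[0,+\infty)$ or $S_T$ on $[0,T)$. The matrix $U = A'A^{-1}$ is symmetric and satisfies $U' + U^2 + R = 0$. For a normal field $Y$ put $DY = Y' - UY$. Differentiation gives
\begin{align}
(A^{-1}Y)' &= A^{-1}DY, \label{id1}\\
|Y'|^2 - \langle RY,Y\rangle &= |DY|^2 + \langle UY,Y\rangle'. \label{id2}
\end{align}
Also, if $J$ is a Jacobi field then $A^*DJ = A^*J' - (A')^*J$ is constant, where $A^*$ is the transpose of $A$.

\begin{lemma}
\label{growth}
Suppose that $M$ has bounded asymptote with constant $B$, and let $K = B + B^2$. Every normal Jacobi field with $J(0) = 0$ along a unit speed geodesic satisfies
\[|J(t)| \le K|J(T)| \qquad\text{and}\qquad |J(T)| \ge \frac{T}{2K^2}|J'(0)|\]
for all $0 \le t \le T$.
\end{lemma}
\begin{proof}
By reversing the geodesic, the first inequality is equivalent to the statement that $\|S_T(t)\| \le K$ on $[0,T]$ along all unit speed geodesics. So let $Z$ be a normal Jacobi field with $Z(T) = 0$, and take $A = S$.

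The field $Y(t) = (1 - t/T)S(t)Z(0)$ has the same boundary values as $Z$, and $DY = -S(t)Z(0)/T$. In the absence of conjugate points Jacobi fields minimize the index form among fields with given boundary values. Hence \eqref{id2} yields
\[\int_0^T|DZ|^2 \le \int_0^T|DY|^2 \le \frac{B^2}{T}|Z(0)|^2.\]
The stable tensor of $\gamma(s + \cdot)$ is $S(s + \cdot)S(s)^{-1}$, so $\|S(t)S(s)^{-1}\| \le B$ for $s \le t$. By \eqref{id1} we have
\[Z(t) = S(t)Z(0) + \int_0^tS(t)S(s)^{-1}DZ(s)\,\dd s,\]
and the Cauchy--Schwarz inequality gives $|Z(t)| \le (B + B^2)|Z(0)|$.

For the second inequality we may assume $J'(0) \neq 0$ and $T>0$. Take now $A = S_T$. Then $S_T^*DJ = J'(0)$ on $[0,T)$, and therefore $|DJ| \ge |J'(0)|/K$. The function
\[E = \langle J,DJ\rangle = \langle S_T^{-1}J,J'(0)\rangle\]
vanishes at $0$, and by \eqref{id1} its derivative is $|DJ|^2$. It follows that
\[E(T/2) \ge \frac{T|J'(0)|^2}{2K^2}.\]
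On the other hand $E^2 \le |J|^2|DJ|^2 \le K^2|J(T)|^2E'$. Integrating $E'/E^2$ over $[T/2,T)$ we obtain
\[\frac{1}{E(T/2)} \ge \frac{T}{2K^2|J(T)|^2}.\]
The product of the last two inequalities is the claim.
\end{proof}

\begin{corollary}
\label{expansion}
If $M$ has bounded asymptote then for all $x \in \Mt$ and $v,w \in T_x\Mt$ one has $d(\exp_xv,\exp_xw) \ge |v - w|/(2K^2)$.
\end{corollary}
\begin{proof}
The map $\exp_x$ is a diffeomorphism. By Gauss' lemma and Lemma \ref{growth} its differential multiplies the norm of each vector by at least $1/(2K^2)$. Hence its inverse is $2K^2$-Lipschitz.
\end{proof}

\section{Geodesic Escorts}
\label{escorts}

In this section we find a geodesic ray following any sequence along which the triangle inequality is nearly an equality. We measure this by means of the excess
\[e(x,z,y) = d(x,z) + d(z,y) - d(x,y).\]

The next lemma takes over the role that the semi-parallelogram law plays in \cite{Lessa}. The idea is to move a point from $x$ to $z$ and to watch its shadow on a sphere centered at $y$. Small excess means that the point is heading almost straight towards $y$ most of the time, and during that time the shadow hardly moves.

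\begin{lemma}
\label{thin}
Suppose that $M$ satisfies (a) or (b). For each $\delta > 0$ there exist $\epsilon > 0$ and $L_0 > 0$ with the following property. Let $x,y,z \in \Mt$ and $L = d(x,z)$ satisfy
\[L_0 \le L < d(x,y) \qquad\text{and}\qquad e(x,z,y) \le \epsilon L.\]
Then $d(z,\sigma(L)) \le \delta L$ for every unit speed minimizing geodesic $\sigma$ from $x$ to $y$.
\end{lemma}
\begin{proof}
Let $c:[0,L] \to \Mt$ be a unit speed minimizing geodesic from $x$ to $z$. Put $e = e(x,z,y)$, $\rho(s) = d(c(s),y)$ and $t = d(x,y) - L > 0$. The function $s + \rho(s)$ is non-decreasing, and its total increase on $[0,L]$ is $e$. In particular
\begin{equation}
\label{far}
\rho(s) \ge t + (L - s).
\end{equation}
For each $s$ choose a unit speed minimizing geodesic $\sigma_s$ from $c(s)$ to $y$, with $\sigma_0 = \sigma$. Let $w(s)$ be the point of $\sigma_s$ at distance $t$ from $y$, and let $\theta(s)$ be the angle between $c'(s)$ and $\sigma_s'(0)$. We have $w(0) = \sigma(L)$ and $d(z,w(L)) = \rho(L) - t = e$, so that
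\[d(z,\sigma(L)) \le e + d(w(0),w(L)).\]

\emph{Case (a).} Since $\exp_y$ is a diffeomorphism, $\rho$ and $w$ are smooth, and $\rho' = -\cos\theta$. One has $w'(s) = J(t)$, where $J$ is a normal Jacobi field along the geodesic from $y$ to $c(s)$ with $J(0) = 0$ and $|J(\rho(s))| = \sin\theta(s)$. Lemma \ref{growth} gives $|w'| \le K\sin\theta$. Since $\sin^2\theta \le 2(1 - \cos\theta)$ and $\int_0^L(1 - \cos\theta) = e$, we obtain
\[d(z,\sigma(L)) \le e + K\sqrt{2Le} \le (\epsilon + K\sqrt{2\epsilon})L.\]
This is at most $\delta L$ if $\epsilon$ is small.

\emph{Case (b).} Put $C_1 = 2(Q + C)$. Consider minimizing geodesics to $y$ from two points $p,p'$, each of length at least $t$, and let $w,w'$ be their points at distance $t$ from $y$. We claim that
\begin{equation}
\label{shadow}
d(w,w') \le C_1\max\{1,d(p,p')\}.
\end{equation}
Indeed, $w$ lies within $Qd(p,p') + C$ of some point of the second geodesic. The distance from that point to $y$ differs from $t$ by at most the same amount, and hence so much bounds its distance to $w'$.

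Fix $\ell \ge 1$ with $C_1/\ell \le \delta/3$, and let $-\kappa^2 < 0$ be a lower bound for the curvature. Denote by $H(\theta)$ the distance between the endpoints of two segments of length $\ell$ which leave a point at angle $\theta$ in the plane of constant curvature $-\kappa^2$. This is an increasing homeomorphism $H:[0,\pi] \to [0,2\ell]$. By Toponogov's theorem \cite[Theorem 2.2]{CE}, the corresponding distance for two minimizing segments in $\Mt$ is at most $H(\theta)$. Define
\[\theta_0 = H^{-1}(1), \qquad \eta = 2\ell - H(\pi - \theta_0) > 0.\]

Assume $L \ge \ell$ and let $m = \lfloor L/\ell\rfloor$. For $1 \le j \le m - 1$ set
\[e_j = \ell + \rho(j\ell) - \rho((j-1)\ell).\]
These numbers are non-negative and their sum is at most $e$. By \eqref{far} the point $q_j = \sigma_{j\ell}(\ell)$ is well defined, and $d(q_j,y) = \rho(j\ell) - \ell \ge t$. The triangle inequality and Toponogov's theorem give
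\[2\ell - e_j = \rho((j-1)\ell) - d(q_j,y) \le d(c((j-1)\ell),q_j) \le H(\pi - \theta(j\ell)).\]
Thus if $e_j \le \eta$ then $\theta(j\ell) \le \theta_0$, and a second use of Toponogov's theorem shows that $d(c((j+1)\ell),q_j) \le 1$. Applying \eqref{shadow} to these two points we find that
\[d(w(j\ell),w((j+1)\ell)) \le C_1 \qquad\text{if } e_j \le \eta.\]

The points $\ell,2\ell,\ldots,m\ell$ cut $[0,L]$ into intervals of length at most $\ell$. The last estimate applies to all but at most $e/\eta + 2$ of them. Across each remaining interval $w$ moves by at most $C_1\ell$, again by \eqref{shadow}. Therefore
\[d(z,\sigma(L)) \le e + \frac{C_1L}{\ell} + \Big(\frac{e}{\eta} + 2\Big)C_1\ell \le \frac{\delta L}{3} + \Big(1 + \frac{C_1\ell}{\eta}\Big)\epsilon L + 2C_1\ell.\]
As $\ell$ and $\eta$ depend only on $\delta$ and $M$, it suffices to take $\epsilon$ small and $L_0$ large.
\end{proof}

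The following is a stronger form of the notion of aligned sequence of \cite{Lessa}, in which a single subsequence works at all scales.

\begin{definition}[Uniformly Aligned Sequence]
A sequence $\{x_k\}_{k \ge 0} \subset \Mt$ is uniformly aligned if there are integers $n_i \to +\infty$ and real numbers $\delta_k \to 0$ such that
\[e(x_0,x_k,x_{n_i}) \le \delta_kk \qquad\text{for all } i \text{ and all } 1 \le k \le n_i.\]
\end{definition}

\begin{lemma}
\label{escort}
Suppose that $M$ satisfies (a) or (b). Let $\{x_k\} \subset \Mt$ be uniformly aligned, with $d(x_0,x_k)/k \to R \in [0,+\infty)$. Then there is a minimizing geodesic $\alpha:[0,+\infty) \to \Mt$ of speed $R$ such that $\alpha(0) = x_0$ and $d(x_k,\alpha(k)) = o(k)$.
\end{lemma}
\begin{proof}
If $R = 0$ we take $\alpha$ constant, so assume $R > 0$. Join $x_0$ to $x_{n_i}$ by a unit speed minimizing geodesic $\sigma_i$. The lengths tend to infinity, so along a subsequence the $\sigma_i$ converge pointwise to a unit speed minimizing ray $\sigma$.

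Given $\delta > 0$ take $\epsilon$ and $L_0$ from Lemma \ref{thin}, and put $L_k = d(x_0,x_k)$. For all large $k$ one has $L_k \ge L_0$ and $\delta_kk \le \epsilon L_k$. For such a $k$, Lemma \ref{thin} gives $d(x_k,\sigma_i(L_k)) \le \delta L_k$ for all large $i$, and hence $d(x_k,\sigma(L_k)) \le \delta L_k$. Since $\delta$ is arbitrary and $L_k = Rk + o(k)$, the geodesic $\alpha(t) = \sigma(Rt)$ is as required.
\end{proof}

\section{Proof of the Main Theorem}
\label{proof}

We use the following refinement of Kingman's theorem, stated here for non-negative cocycles. The existence of the limit $R$ is Kingman's theorem itself.

\begin{theorem}[{\cite[Theorem 1.1]{GK}}]
\label{gk}
Let $T$ be an ergodic measure preserving map of a probability space $\Omega$. Let $b_n:\Omega \to [0,+\infty)$ be measurable functions with $b_0 = 0$, $b_1$ integrable and $b_{n+m} \le b_n + b_m \circ T^n$, and let $R$ be the almost sure limit of $b_n/n$. For almost every $\omega$ there exist integers $n_i \to +\infty$ and real numbers $\delta_k \to 0$ such that
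\[|b_{n_i}(\omega) - b_{n_i-k}(T^k\omega) - Rk| \le \delta_kk \qquad\text{for all } i \text{ and all } 1 \le k \le n_i.\]
\end{theorem}

\begin{corollary}
\label{random}
In the situation of Theorem \ref{gk}, and for $M$ satisfying (a) or (b), almost every $\omega$ has the following property. Any sequence $\{x_k\} \subset \Mt$ with
\[d(x_0,x_n) = b_n(\omega) \qquad\text{and}\qquad d(x_k,x_n) \le b_{n-k}(T^k\omega) \qquad (0 \le k \le n)\]
satisfies the conclusion of Lemma \ref{escort}.
\end{corollary}
\begin{proof}
One has $e(x_0,x_k,x_{n_i}) \le b_k(\omega) - Rk + \delta_kk$. The right hand side is $o(k)$ and does not depend on $i$, so the sequence is uniformly aligned.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $v$ is a rotation vector of $x$ then $a_n(x) \le n|v| + o(n)$, so \eqref{linear} holds. If $v$ and $w$ are two rotation vectors of $x$, then in case (a) Corollary \ref{expansion} gives $n|v - w| = o(n)$, so $v = w$.

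It remains to prove existence. The points satisfying \eqref{linear} form the union over $m \in \mathbb{N}$ of the closed sets
\[\Omega_m = \{x \in M: a_n(x) \le mn \text{ for all } n \ge 1\}.\]

Assume first that $\mu$ is ergodic, and fix $m$ with $\lambda = \mu(\Omega_m) > 0$. Let $0 = \tau_0(x) < \tau_1(x) < \cdots$ be the times at which $x \in \Omega_m$ visits $\Omega_m$, and let $T = f^{\tau_1}$ be the first return map. It preserves the normalized restriction of $\mu$ to $\Omega_m$ and is ergodic. By Kac's lemma $\tau_1$ is integrable, and $\tau_k/k \to 1/\lambda$ almost everywhere.

The functions $b_k(x) = a_{\tau_k(x)}(x)$ satisfy the hypotheses of Theorem \ref{gk}, because $b_1 \le m\tau_1$. The point $x_k = F^{\tau_k(x)}\tilde{x}$ is a lift of $T^kx$, so $d(x_k,x_n) = b_{n-k}(T^kx)$. By Corollary \ref{random}, for almost every $x \in \Omega_m$ there is a minimizing geodesic $\alpha$ starting at $\tilde{x}$ with $d(x_k,\alpha(k)) = o(k)$.

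Given $n$, let $k$ be such that $\tau_k \le n < \tau_{k+1}$. Then $k = \lambda n + o(n)$ and, since $T^kx \in \Omega_m$,
\[d(x_k,F^n\tilde{x}) \le m(\tau_{k+1} - \tau_k) = o(n).\]
Hence $d(F^n\tilde{x},\alpha(\lambda n)) = o(n)$, and $\lambda\alpha'(0)$ projects to a minimizing rotation vector of $x$. Since $m$ was arbitrary, the ergodic case is proved.

In general, the minimizing rotation vectors form a Borel subset of $TM$. Its projection to $M$ is analytic, and thus universally measurable \cite[Theorem 21.10]{Kechris}. So the set of points which satisfy \eqref{linear} but have no minimizing rotation vector is $\mu$-measurable. If it had positive measure then so would one of its compact subsets. By ergodic decomposition this subset would have positive measure for some ergodic invariant probability, contradicting the previous case.
\end{proof}

\begin{observation}
Theorem \ref{main} also holds for continuous flows, with $n$ replaced by a real variable $t$ in \eqref{linear} and in the definition of rotation vector. One repeats the proof for the time one map, using the sets $\Omega_m = \{x: a_t(x) \le m(1 + t) \text{ for all } t \ge 0\}$.
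\end{observation}

\begin{observation}
Orbits of integrable ergodic cocycles of $1$-Lipschitz self-maps of $\Mt$ satisfy the hypotheses of Corollary \ref{random}. Hence the existence statement in the theorem of Karlsson and Margulis \cite{KM} is valid on $\Mt$ under (a) or (b).
\end{observation}

\section{Translation Invariant Metrics}
\label{invariant}

Both of our examples are built from one family of metrics. Let $\varphi,\psi$ be smooth functions on $\R^k$ (only $k = 1,2$ will be needed) and let $\epsilon \ge 0$. We assume throughout this section that:
\begin{enumerate}
\item[(C1)] $0 < \varphi \le 1$ and $\epsilon|\psi| \le \varphi/2$.
\item[(C2)] The function $(\varphi + s\psi)^{-1/2}$ is convex for every $s \in [-\epsilon,\epsilon]$.
\end{enumerate}
Put $u_1 = \varphi + \epsilon\psi$ and $u_2 = \varphi - \epsilon\psi$. On $\R^2 \times \R^k$, with coordinates $(x,q)$, consider the metric
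\begin{equation}
\label{metric}
g_\epsilon = \frac{\dd x_1^2}{u_1(q)} + \frac{\dd x_2^2}{u_2(q)} + |\dd q|^2.
\end{equation}
It is at least $2/3$ times the Euclidean metric, and is therefore complete. A curve is a geodesic if and only if there is a constant $p \in \R^2$, its momentum, such that
\begin{equation}
\label{equations}
x_1' = p_1u_1, \qquad x_2' = p_2u_2, \qquad q'' = -\tfrac{1}{2}\nabla(p_1^2u_1 + p_2^2u_2).
\end{equation}
The square of its speed is $|q'|^2 + p_1^2u_1 + p_2^2u_2$.

For a unit vector $\nu \in \R^2$ let
\[V_\nu = \nu_1^2u_1 + \nu_2^2u_2 = \varphi + \epsilon(\nu_1^2 - \nu_2^2)\psi,\]
and let $\Sigma_\nu$ be $\R \times \R^k$ with the metric $\dd\theta^2/V_\nu + |\dd q|^2$. By (C2) this is a warped product with convex warping function, and so it is a Hadamard manifold \cite{BO}. Define $\Pi_\nu:\R^2 \times \R^k \to \Sigma_\nu$ by $\Pi_\nu(x,q) = (\langle\nu,x\rangle,q)$.

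\begin{lemma}
\label{projection}
The map $\Pi_\nu$ does not increase the norm of tangent vectors. It sends each geodesic whose momentum is a multiple of $\nu$ to a geodesic with the same speed. Consequently all geodesics of \eqref{metric} are minimizing, and there are no conjugate points.
\end{lemma}
\begin{proof}
The first claim is the Cauchy--Schwarz inequality
\[\langle\nu,\xi\rangle^2 \le V_\nu\,(\xi_1^2/u_1 + \xi_2^2/u_2).\]
If $p = \lambda\nu$ then by \eqref{equations} the projected curve satisfies $\theta' = \lambda V_\nu$ and $q'' = -\frac{1}{2}\lambda^2\nabla V_\nu$. These are the geodesic equations of $\Sigma_\nu$, and both curves have squared speed $|q'|^2 + \lambda^2V_\nu$. Every momentum is a multiple of some $\nu$, and geodesics of $\Sigma_\nu$ are minimizing, which gives the last claim.
\end{proof}

The next lemma says that a geodesic which keeps pace with the translation by $(1,1)$ has no freedom in its momentum.

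\begin{lemma}
\label{momentum}
Suppose $\epsilon > 0$. Let $(x(t),q(t))$, $t \ge 0$, be a geodesic of \eqref{metric} with speed at most $\sqrt{2}$, such that $x(n)/n \to (1,1)$. Then
\[q'' = -\nabla\varphi(q), \qquad |q'|^2 = 2 - 2\varphi(q),\]
and the averages of $\varphi(q(t))$ and $\psi(q(t))$ over $[0,n]$ converge to $1$ and $0$ respectively.
\end{lemma}
\begin{proof}
Let $c$ be the speed. By \eqref{equations} we have $p_i > 0$, and the average of $u_i$ over $[0,n]$ converges to $1/p_i$. Averaging the inequalities $u_1 + u_2 \le 2$ and $p_1^2u_1 + p_2^2u_2 \le c^2$ gives
\[\frac{1}{p_1} + \frac{1}{p_2} \le 2 \qquad\text{and}\qquad p_1 + p_2 \le c^2 \le 2.\]
Since $p_i + 1/p_i \ge 2$, with equality only for $p_i = 1$, this forces $p = (1,1)$ and $c^2 = 2$. The claims follow because $u_1 + u_2 = 2\varphi$ and $u_1 - u_2 = 2\epsilon\psi$.
\end{proof}

\section{Examples}
\label{examples}

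We fix three smooth auxiliary functions for the rest of the paper:
\begin{itemize}
\item An even function $\beta$ on $\R$ which vanishes on $[-1,1]$, has $\beta''$ bounded and positive outside $[-1,1]$, and satisfies $\beta < 1/2$ on $[-4,4]$.
\item A function $\psi_0$ on $\R$, supported in $[-3,3]$, with $\psi_0(y) = y$ on $[-2,2]$.
\item A function $\Phi:[0,+\infty) \to [1,+\infty)$ with $\Phi' > 0$ and $\Phi''$ non-negative and bounded, such that $\Phi(s) = (1 - s)^{-1/2}$ for $s \le 1/2$.
\end{itemize}
On the support of $\psi_0''$ the function $\beta''$ has a positive lower bound. Hence $\beta - s\psi_0$ is convex for all small $|s|$.

\subsection{A closed manifold without conjugate points}

Here we prove Theorem \ref{closed}. It is enough to do so in dimension three. In higher dimensions one multiplies by a flat torus on which the diffeomorphism acts as the identity, noting that a rotation vector on the product would project to one on the first factor.

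We begin with the neck, for which $k = 1$ and the coordinate $q$ is called $y$. Choose a smooth even convex function $r \ge 1$ on $\R$ which equals $\Phi \circ \beta$ on $[-4,4]$ and is a constant multiple of $e^{|y|}$ for large $|y|$.\footnote{Take a smooth even convex $\eta$ with $\eta(t) = |t|$ for $|t| \ge 1/4$. The function $(s,t) \mapsto \frac{s+t}{2} + \eta(\frac{s-t}{2})$ is convex, non-decreasing in each variable, at least $\max\{s,t\}$, and equal to it when $|s - t| \ge 1/2$. Apply it to $\Phi(\beta(y))$, which grows at most polynomially, and $e^{|y|-4}/2$.} Note that $r'(y)$ has the sign of $y$ for $|y| > 1$. Fix $a > 4$ such that $r(a) \ge 2$ and $r$ is exponential for $|y| \ge a - 1$.

Let $\varphi = r^{-2}$ and $\psi = \psi_0$. For small $|s|$ the function $\varphi + s\psi = 1 - (\beta - s\psi_0)$ is positive and concave on $(-4,4)$, so its power $-1/2$ is convex there. Outside $[-3,3]$ this power equals $r$. Thus (C1) and (C2) hold for all $\epsilon$ in some interval $[0,\epsilon_0]$. The metric $g_0 = r^2|\dd x|^2 + \dd y^2$ has non-positive curvature because $r$ is convex, and $g_\epsilon = g_0$ where $|y| \ge 3$.

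Now take an orientable finite volume hyperbolic three-manifold with one cusp, such as the complement of the figure eight knot. Cut off the cusp along a horospherical torus to obtain a compact manifold $Y$. Choose a lattice $\Lambda \subset \R^2$ such that $\partial Y$ is isometric to $T^2 = \R^2/\Lambda$ with the metric $r(a)^2|\dd x|^2$. If $t$ is the distance to $\partial Y$, the metric of $Y$ near its boundary is $e^{2t}r(a)^2|\dd x|^2 + \dd t^2$. Hence, setting $t = |y| - a$, a copy of $Y$ can be glued smoothly to each end of $(T^2 \times [-a,a],g_\epsilon)$.

We call the resulting closed manifold $M$ and keep the name $g_\epsilon$ for its metric. The curvature of $g_0$ is non-positive everywhere, and that of $g_\epsilon$ is non-positive outside the region $|y| < 3$ of the neck.

\begin{lemma}
\label{noconjugate}
The manifold $(M,g_\epsilon)$ has no conjugate points for $0 \le \epsilon \le \epsilon_0$.
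\end{lemma}
\begin{proof}
We will show that the index form
\[I(\xi) = \int_0^T\big(|\xi'|^2 - \langle R(\xi,\gamma')\gamma',\xi\rangle\big)\,\dd t\]
is non-negative for every geodesic $\gamma:[0,T] \to M$ and every smooth field $\xi$ along $\gamma$ which vanishes at $0$ and $T$. This suffices, since the index form takes negative values on any geodesic prolonged past a conjugate point.

The integrand is non-negative whenever $\gamma(t)$ is outside the region $|y| < 4$. The remaining times in $(0,T)$ form a countable disjoint union of open intervals. Let $(t_0,t_1)$ be one of them. It is enough to prove that its contribution $I_{[t_0,t_1]}(\xi)$ is non-negative. At each of the times $t_0,t_1$, either $\xi = 0$ or $|y| = 4$.

Lift $\gamma|_{[t_0,t_1]}$ and $\xi$ to $\R^2 \times \R$, and choose a unit vector $\nu$ of which the momentum of $\gamma$ is a multiple. Let $E(s)$ be the energy $\frac{1}{2}\int_{t_0}^{t_1}|\gamma_s'|^2$ of the curve $\gamma_s(t) = \exp(s\xi(t))$, and let $\bar{E}(s)$ be that of $\bar{\gamma}_s = \Pi_\nu \circ \gamma_s$. By Lemma \ref{projection} we have $E \ge \bar{E}$, with equality at $s = 0$, and $\bar{\gamma}_0$ is a geodesic. The second variation formula gives
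\[I_{[t_0,t_1]}(\xi) = E''(0) \ge \bar{E}''(0) = \bar{I} + \langle Z(t_1),\bar{\gamma}_0'(t_1)\rangle - \langle Z(t_0),\bar{\gamma}_0'(t_0)\rangle.\]
Here $\bar{I}$ is the index form of the projection of $\xi$, which is non-negative because $\Sigma_\nu$ has non-positive curvature, and $Z(t)$ is the covariant acceleration of $s \mapsto \bar{\gamma}_s(t)$ at $s = 0$.

If $\xi(t_i) = 0$ then $Z(t_i) = 0$. Otherwise $|y(t_i)| = 4$. Complete $\theta = \langle\nu,x\rangle$ to orthonormal linear coordinates $(\theta,\vartheta)$ on $\R^2$. Near $|y| = 4$ the metric $g_\epsilon$ is $r^2(\dd\theta^2 + \dd\vartheta^2) + \dd y^2$, and that of $\Sigma_\nu$ is $r^2\dd\theta^2 + \dd y^2$. Writing a dot for $\partial/\partial s$, the geodesic $s \mapsto \gamma_s(t_i)$ satisfies
\[\ddot{y} = rr'(\dot{\theta}^2 + \dot{\vartheta}^2), \qquad \ddot{\theta} + 2(r'/r)\dot{y}\dot{\theta} = 0,\]
while the covariant acceleration of its projection is
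\[(\ddot{y} - rr'\dot{\theta}^2)\,\partial_y + (\ddot{\theta} + 2(r'/r)\dot{y}\dot{\theta})\,\partial_\theta.\]
Thus $Z(t_i) = rr'\dot{\vartheta}^2\partial_y$ is a non-negative multiple of the outward normal of the region $|y| \le 4$. As $\bar{\gamma}_0$ stays in this region, we conclude that $\langle Z(t_1),\bar{\gamma}_0'(t_1)\rangle \ge 0$ and $\langle Z(t_0),\bar{\gamma}_0'(t_0)\rangle \le 0$.
\end{proof}

In particular geodesics of $(\Mt,g_\epsilon)$ are minimizing and are determined by their endpoints. The torus $y = 0$ is totally geodesic for $g_0$, and hence $\pi_1$-injective. So we may identify a component $N \subset \Mt$ of the preimage of the neck with $\R^2 \times [-a,a]$.

\begin{lemma}
\label{convex}
The set $N$ is convex in $(\Mt,g_\epsilon)$. Moreover there is a Lipschitz map $X:\Mt \to \R^2$, equal to the coordinate $x$ on $N$, which multiplies the $g_\epsilon$-length of curves disjoint from $N$ by at most $\sqrt{3/8}$.
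\end{lemma}
\begin{proof}
Join two points of $N$ by a minimizing geodesic of $(\R^2 \times \R,g_\epsilon)$. It stays in $N$, since otherwise truncating its coordinate $y$ to $[-a,a]$ would shorten it. It is therefore the geodesic of $\Mt$ between these points, and $N$ is convex.

This applies in particular to the Hadamard manifold $(\Mt,g_0)$. The nearest point projection $P:\Mt \to N$ for $g_0$ is thus $1$-Lipschitz for $g_0$, and it sends the complement of $N$ to $\partial N$. Let $X = x \circ P$. With respect to $g_0$, the map $x$ does not increase the length of curves in $N$, and it divides the length of curves in $\partial N$ by $r(a) \ge 2$. The lemma follows because $g_0 \le \frac{3}{2}g_\epsilon$ by (C1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Let $\chi$ be a smooth function with compact support in $(-a,a)$ which equals $1$ on $[-1,1]$. The vector field $\chi(y)(\partial_{x_1} + \partial_{x_2})$ extends by zero to $M$, and it preserves the volume of each $g_\epsilon$. Let $f$ and $F$ be the time one maps of its flows on $M$ and $\Mt$. We claim that, for $\epsilon > 0$, no point of the invariant open set $0 < |y| < 1$ has a rotation vector.

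Let $\tilde{x} = (x_0,y_0) \in N$ with $0 < |y_0| < 1$, so that $F^n\tilde{x} = (x_0 + n(1,1),y_0)$. Suppose that $\alpha$ is a geodesic with $\alpha(0) = \tilde{x}$ and $d(\alpha(n),F^n\tilde{x}) = o(n)$. By going through the plane $y = 0$ one sees that $d(\tilde{x},F^n\tilde{x}) \le \sqrt{2}n + 2$. Since $\alpha$ is minimizing, its speed is at most $\sqrt{2}$. Since $X$ is Lipschitz,
\begin{equation}
\label{pace}
X(\alpha(n)) = n(1,1) + o(n).
\end{equation}

If $\alpha$ left $N$ then by convexity it would never return. Lemma \ref{convex} would give $|X(\alpha(n))| \le \sqrt{3/8}\sqrt{2}n + O(1)$, contradicting \eqref{pace}. Hence $\alpha(t) = (x(t),y(t))$ stays in $N$ and Lemma \ref{momentum} applies.

Since $\varphi = 1$ near $y_0$ we get $y'(0) = 0$, and the equation $y'' = -\varphi'(y)$ shows that $y(t) = y_0$ for all $t$. But then the average of $\psi$ along $\alpha$ equals $y_0 \neq 0$, contradicting Lemma \ref{momentum}.
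\end{proof}

\subsection{An isometry without geodesic escorts}

In the previous example the orbits in question are still followed by the geodesic $t \mapsto ((t,t),0)$, which starts at the wrong point. To prove Theorem \ref{open} we remove such geodesics by adding a coordinate $z$ and a force which pushes them towards $y = 1$.

\begin{proof}[Proof of Theorem \ref{open}]
Let $k = 2$ and $q = (y,z)$. Take a smooth function $\zeta$ which is $0$ on $(-\infty,-1]$ and $1$ on $[0,+\infty)$, and define
\[W = \kappa\big(\beta(y) + e^{-y-z} + e^{-2y-z}\big), \qquad \varphi = \Phi(W)^{-2}, \qquad \psi = \psi_0(y)\zeta(z).\]
The constant $\kappa > 0$ is chosen so that $W < 1/2$ on the set $[-3,3] \times [-1,+\infty)$, which contains the support of $\psi$.

The Hessian of $W$ is positive definite and is at least $\kappa\beta''(y)\dd y^2$. That of $\psi$ equals $\psi_0''(y)\dd y^2$ where $z \ge 0$, and vanishes at all other points outside the compact set $[-3,3] \times [-1,0]$. Hence $W - s\psi$ is convex for small $|s|$. On the open set $W < 1/2$ the function $\varphi + s\psi = 1 - (W - s\psi)$ is then positive and concave. Off the support of $\psi$ its power $-1/2$ is the convex function $\Phi(W)$. So (C1) and (C2) hold for some $\epsilon > 0$.

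By Lemma \ref{projection}, the metric \eqref{metric} descends to a complete metric without conjugate points on $M = T^2 \times \R^2$, for any torus $T^2 = \R^2/\Lambda$. Let $F(x,q) = (x + (1,1),q)$, and suppose that a geodesic $\alpha(t) = (x(t),q(t))$ satisfies $d(\alpha(n),F^n\tilde{x}) = o(n)$ for some $\tilde{x}$.

For every $q$ one has
\[d(\tilde{x},F^n\tilde{x}) \le n\sqrt{1/u_1(q) + 1/u_2(q)} + O(1).\]
The square root tends to $\sqrt{2}$ when $y = 0$ and $z \to +\infty$. Since $\alpha$ is minimizing, its speed is at most $\sqrt{2}$. Also $x(n)/n \to (1,1)$ because the coordinate $x$ is Lipschitz. Thus Lemma \ref{momentum} applies, and
\[q'' = \lambda\nabla W, \qquad\text{where } \lambda = 2\Phi'(W)\Phi(W)^{-3} > 0.\]

The positive function $W(q(t))$ is convex, as its second derivative is $\Hess W(q',q') + \lambda|\nabla W|^2$. Its lower limit is $0$, since the averages of $\varphi$ tend to $1$. Therefore $W(q(t)) \to 0$. It follows that $y(t)$ is bounded with all its limit points in $[-1,1]$, that $z(t) \to +\infty$, and that $|q'|^2 = 2 - 2\varphi \to 0$.

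Where $y \le 1$ we have $\beta'(y) \le 0$, and hence $\partial_yW < \partial_zW < 0$. Consequently
\[y'' < z'' < 0 \qquad\text{whenever } y \le 1.\]
If $y \le 1$ held for all time, then $y - z$ would be concave with derivative tending to $0$, and hence non-decreasing. This is impossible since $y - z \to -\infty$. So $y > 1$ at some time. If $y$ later returned to the value $1$, it would first do so with $y' \le 0$, and would from then on decrease concavely to $-\infty$. This is also impossible.

We conclude that $y(t) \to 1$, and therefore $\psi(q(t)) \to 1$. This contradicts Lemma \ref{momentum}, according to which the averages of $\psi$ tend to $0$.
\end{proof}

\end{document}
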